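# Canonical forms of rational matrix tuples and integer factoring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simultaneous similarity of matrix tuples can be decided in polynomial time, and over finite fields a canonical representative of each class can be computed in polynomial time. We show that the second statement fails over $\mathbb Q$ unless integers can be factored in randomized polynomial time. More precisely, for every fixed $n\ge2$, computing a canonical form for absolutely irreducible tuples of $n\times n$ rational matrices is equivalent to factoring, although these tuples have a polynomial-time complete invariant. For $n=2$ the same holds for all tuples. The reduction applies to every integer and assumes nothing about the distribution of primes.

We also determine the complexity for general representations of any quiver whose dimension vector is a Schur root. If the root is indivisible, a canonical form can be computed in deterministic polynomial time. If it is divisible, the problem is equivalent to factoring. In particular, canonical forms over $\mathbb Q$ are at least as hard as factoring for every wild quiver.

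## 1 Introduction

One matrix over a field is classified up to similarity by its Frobenius normal form, which can be computed in polynomial time over $\mathbb Q$. The classification of pairs of matrices up to simultaneous similarity is the standard wild problem. Friedland [Fr83] studied it by means of invariants on a stratification. Belitskii [Be83] gave a finite procedure that reduces a tuple over an algebraically closed field to a canonical form, and Sergeichuk [Se00] extended it to general matrix problems.

Wildness does not rule out efficient algorithms. Simultaneous similarity can be decided in deterministic polynomial time over finite fields and number fields [CIK97, BL08]. The orbits are separated by ranks of linear pencils [DKMV23]. Bongartz and Friedland [BF26] recently gave complete invariants that require only rational operations. For canonical forms, the main advance is due to Qiao and Sun [QS24], who compute them in polynomial time over finite fields, allowing randomness. This leaves the question whether a polynomial-time canonical form exists over $\mathbb Q$.

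### 1.1 Notation conventions

We put $[n]=\{1,\dots,n\}$. The largest absolute value of an entry of a vector or matrix $X$ is denoted by $\|X\|$. Rational numbers are written in binary, and running times count bit operations.

A function is *computable in randomized polynomial time* if a polynomial-time probabilistic algorithm returns its value with probability at least $2/3$ on every input in its domain. We denote the following statement by **(F)**:

> The prime factorization of an integer is computable in randomized polynomial time.

### 1.2 Purposes

For an equivalence relation there are three natural tasks: to decide it, to compute a complete invariant, and to compute a canonical form. Blass and Gurevich [BG84] began the comparison of these tasks. Fortnow and Grochow [FG11] proved that (F) holds if every polynomial-time complete invariant can be upgraded to a polynomial-time canonical form. Their argument rests on Rabin's observation [Ra79] that two unrelated square roots modulo $N$ reveal a factor of $N$.

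Our purpose is to show that this gap occurs in the classical problem of matrix pairs, and to find out for which dimension vectors of quivers it occurs.

The closest earlier result is due to Rónyai [Ro87]. Assuming the generalized Riemann hypothesis, he reduced the factorization of squarefree integers to finding zero divisors in a quaternion algebra given by structure constants. That reduction does not apply here, because the input of a canonical form algorithm already consists of matrices, so zero divisors are available from the start. The difficulty in our problem is to make a choice that does not depend on the given basis.

### 1.3 Our contributions

(1) We answer the question over $\mathbb Q$ in the following form.

**Main result A** (Theorem 4.3). *Fix $m,n\ge2$. The following are equivalent.*

1. *Statement (F) holds.*
2. *Absolutely irreducible $m$-tuples of $n\times n$ rational matrices have a canonical form computable in randomized polynomial time.*
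3. *Arbitrary $m$-tuples of $2\times2$ rational matrices have a canonical form computable in randomized polynomial time.*

*The tuples in 2 and in 3 have complete invariants computable in deterministic polynomial time.*

Thus the theorem of Qiao and Sun does not extend to $\mathbb Q$ unless (F) holds. By the equivalence, this hypothesis cannot be removed from the lower bound in 2 or 3 without proving that factoring is hard.

(2) For quivers, the answer depends only on a greatest common divisor.

**Main result B** (Theorem 5.1, Corollary 5.2). *Let $\alpha$ be a Schur root of a finite quiver.*

1. *If $\alpha$ is indivisible, then general rational representations of dimension $\alpha$ have a canonical form computable in deterministic polynomial time.*
2. *If $\alpha$ is divisible, then they have a canonical form computable in randomized polynomial time if and only if (F) holds.*

*A connected quiver has a Schur root of the second kind exactly when it is wild.*

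(3) Both lower bounds come from a statement about choosing a line.

**Main result C** (Theorem 3.8). *Let $n\ge2$. If a rational line in $\mathbb Q^n$ can be assigned to a general tuple of $n\times n$ rational matrices, compatibly with base change and in randomized polynomial time, then (F) holds.*

To prove this, we choose a random tuple preserving a chain of lattices of level $N$, and compare the assigned line with the chain. The chain can be rotated at each prime divisor of $N$ separately, without changing the tuple. For $n=2$ these rotations are the Atkin–Lehner involutions [AL70]. The line cannot depend on the rotation, and this reveals a factor of $N$, as in Rabin's argument. The main point is to show that rotation distorts our probability distribution only by a polynomial factor.

Our upper bounds concern fixed dimensions and use the splitting algorithm of Ivanyos, Rónyai and Schicho [IRS12]. We do not prove that factoring suffices when the dimension is unbounded, or for all reducible tuples of size at least three. The lower bound applies to those larger problems as well.

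### 1.4 Organization

Section 2 collects definitions and cited results. Section 3 proves Main result C. Section 4 treats matrix tuples, and Section 5 treats quivers. Section 6 gives examples.

## 2 Preliminaries

**Notation 2.1.** Let $Q$ be a finite quiver, with loops and oriented cycles allowed, and let $\alpha$ be a dimension vector. We put

$$
R_\alpha=\prod_{a\colon i\to j}\operatorname{Hom}(\mathbb Q^{\alpha_i},\mathbb Q^{\alpha_j}),
\qquad
G_\alpha=\prod_i\mathrm{GL}_{\alpha_i}(\mathbb Q).
$$

The $G_\alpha$-orbits in $R_\alpha$ are the isomorphism classes of representations. For the quiver with one vertex and $m$ loops, this is the action of $\mathrm{GL}_n(\mathbb Q)$ on $M_n(\mathbb Q)^m$ by simultaneous conjugation.

A representation is a *brick* if its endomorphism algebra consists of the scalars. Bricks form a Zariski open set, and $\alpha$ is a *Schur root* if this set is nonempty. We call $\alpha$ *indivisible* if the greatest common divisor of its entries is $1$.

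A tuple in $M_n(\mathbb Q)^m$ is *absolutely irreducible* if it generates the algebra $M_n(\mathbb Q)$. Such a tuple is a brick.

**Definition 2.2.** Let $\mathcal U\subseteq R_\alpha$ be a union of orbits.

1. A *complete invariant* on $\mathcal U$ is a function whose fibres are the orbits.
2. A *canonical form* on $\mathcal U$ is a map $c\colon\mathcal U\to\mathcal U$ that is constant on orbits and satisfies $c(x)\cong x$ for all $x\in\mathcal U$.
3. We call $\mathcal U$ *large* if it contains $\{x\mid P(x)\ne0\}$ for some nonzero polynomial $P$ on $R_\alpha$.

We say that *general* representations have a canonical form of a given complexity if this is true on some large union of orbits.

The intersection of two large sets is large. For $m\ge2$ the absolutely irreducible tuples form a large set. Indeed, a diagonal matrix with distinct entries and a cyclic permutation matrix generate $M_n(\mathbb Q)$. So some $n^2$ words in the tuple have a determinant that is not identically zero.

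We use the following three results.

**Theorem 2.3** ([IRS12]). *Fix $D$. Given rational structure constants of an algebra isomorphic to $M_D(\mathbb Q)$, an isomorphism onto $M_D(\mathbb Q)$ can be computed by a deterministic polynomial-time algorithm with oracles for factoring integers and for factoring univariate polynomials over finite fields.*

We let both oracles return sorted lists, with monic factors in the polynomial case. Then the isomorphism is a function of the structure constants. Polynomials over finite fields can be factored in randomized polynomial time [Ber70]. Hence this function is computable in randomized polynomial time if (F) holds.

**Theorem 2.4** (No-name lemma; see [Do87]). *Let a linear algebraic group $G$ act generically freely on an irreducible variety $X$ over an algebraically closed field of characteristic zero, and let $W$ be a finite-dimensional $G$-module. Then there are $\dim W$ equivariant rational maps $X\dashrightarrow W$ whose values at a general point form a basis of $W$.*

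If all data are defined over $\mathbb Q$, the maps can be chosen over $\mathbb Q$. This is because, by Galois descent, every equivariant rational map over $\overline{\mathbb Q}$ is a linear combination of equivariant rational maps defined over $\mathbb Q$.

Let $q$ be the Tits form of $Q$, and let $(-,-)$ be the symmetric bilinear form with $(\alpha,\alpha)=2q(\alpha)$.

**Theorem 2.5** (Kac [Ka80, Ka82]; see also [KR86]). *If $\alpha$ has connected support, $(\alpha,e_i)\le0$ for all vertices $i$, and $q(\alpha)<0$, then $\alpha$ is a Schur root in characteristic zero. Every connected wild quiver has such a vector. The Schur roots of Dynkin and Euclidean quivers are indivisible.*

Here a connected quiver is *wild* if it is neither Dynkin nor Euclidean. The quiver with one loop counts as Euclidean.

## 3 Factoring by equivariant lines

Throughout this section, $n\ge2$ and $m\ge1$ are fixed.

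**Definition 3.1.** Let $\mathcal U\subseteq M_n(\mathbb Q)^m$ be a large union of orbits. A *selector* on $\mathcal U$ is a map $\sigma$ from $\mathcal U$ to the set of one-dimensional subspaces of $\mathbb Q^n$ such that

$$
\sigma(gAg^{-1})=g\,\sigma(A)\qquad(A\in\mathcal U,\ g\in\mathrm{GL}_n(\mathbb Q)).
$$

We fix an integer $N$ with at least two distinct prime divisors, and a factorization

$$
N=dd',\qquad \gcd(d,d')=1,\qquad d,d'>1.
$$

The numbers $d$ and $d'$ are used only in the analysis, and not by the algorithm.

### 3.1 Chains of lattices

A *lattice* is a subgroup of $\mathbb Q^n$ that is free of rank $n$. Its localization at a prime $p$ is indicated by a subscript $(p)$. A lattice is determined by its localizations.

**Definition 3.2.** A *chain* is a sequence of lattices

$$
L=(L_0\supset L_1\supset\dots\supset L_n=NL_0)
$$

with $L_i/L_{i+1}\cong\mathbb Z/N$ for $0\le i<n$. We extend it to all integer indices by $L_{i+n}=NL_i$. The chain is *normalized* if $L_0=\mathbb Z^n$. A tuple $A$ *preserves* $L$ if $A_jL_i\subseteq L_i$ for all $i,j$.

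For $h\in\mathrm{GL}_n(\mathbb Z/N)$, let $L(h)_i$ be the inverse image in $\mathbb Z^n$ of the span of the first $n-i$ columns of $h$, for $0\le i\le n$. Every normalized chain has this form, since its successive quotients are free over $\mathbb Z/N$. The stabilizer of $L(1)$ is the group of invertible upper triangular matrices. Hence a uniformly random $h$ gives a uniformly random normalized chain.

An integer matrix $X$ preserves $L(h)$ exactly when $h^{-1}Xh$ is upper triangular modulo $N$.

**Definition 3.3.** For a chain $L$ and a line $\ell\subset\mathbb Q^n$, put

$$
r_i(L,\ell)=[\ell\cap L_i:\ell\cap L_{i+1}].
$$

The pair $(L,\ell)$ is *splitting* if $1<r_i(L,\ell)<N$ for some $i$.

These indices depend only on $i$ modulo $n$. They do not change when an element of $\mathrm{GL}_n(\mathbb Q)$ is applied to both $L$ and $\ell$. Since $\ell\cap L_0$ is infinite cyclic, we have

$$
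r_0r_1\cdots r_{n-1}=N. \tag{3.1}
$$

They are also easy to compute. Let $L=L(h)$, let $v$ generate $\ell\cap\mathbb Z^n$, and put $z=h^{-1}v$ modulo $N$. Then

$$
r_0\cdots r_{i-1}=\frac{N}{\gcd(N,z_{n-i+1},\dots,z_n)}\qquad(1\le i\le n). \tag{3.2}
$$

Thus a splitting pair yields a nontrivial divisor of $N$ in polynomial time.

### 3.2 Rotation of a chain

For a chain $L$, define $\rho L$ by

$$
(\rho L)_i=L_{i+1}+dL_i.
$$

**Lemma 3.4.** *The following statements hold.*

1. *The map $\rho$ is an injective map from chains to chains, and it commutes with $\mathrm{GL}_n(\mathbb Q)$.*
2. *A tuple that preserves $L$ also preserves $\rho L$.*
3. *If $(L,\ell)$ is not splitting, then $(\rho L,\ell)$ is splitting.*

*Proof.* If $p\mid d$, then $d'$ is a unit at $p$, so

$$
d(L_i)_{(p)}=N(L_i)_{(p)}\subseteq(L_{i+1})_{(p)}.
$$

If $p\nmid d$, then $d$ is a unit at $p$. Therefore

$$
((\rho L)_i)_{(p)}=
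\begin{cases}
(L_{i+1})_{(p)}&(p\mid d),\\
(L_i)_{(p)}&(p\nmid d).
\end{cases} \tag{3.3}
$$

This shows that $\rho L$ is a chain, and that it determines all localizations of all the $L_i$. The remaining assertions in 1 and 2 follow from the definition of $\rho$.

Suppose that $(L,\ell)$ is not splitting. By (3.1), there is an index $j$ with $r_j(L,\ell)=N$, and the other indices modulo $n$ give $1$. In particular $r_{j+1}(L,\ell)=1$, because $n\ge2$. By (3.3), the $p$-part of $r_j(\rho L,\ell)$ is that of $r_{j+1}(L,\ell)$ for $p\mid d$, and that of $r_j(L,\ell)$ otherwise. Hence $r_j(\rho L,\ell)=d'$. ∎

The chain $\rho L$ is not normalized. To normalize it we need a basis of $(\rho L)_0$, and this base change should not enlarge the matrix entries too much.

**Notation 3.5.** We define the integers

$$
b=1+\lceil\log_2N\rceil,\qquad
\kappa=2^{n^2+2}3^n\,b,\qquad
T=2n\cdot n!\,\kappa^n+1.
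$$

They are bounded by a polynomial in $\log N$ and do not depend on $d$.

A normalized chain $L$ is *balanced* if there is a matrix $\gamma$ with $\gamma\mathbb Z^n=(\rho L)_0$ and

$$
\|\gamma\|\le\kappa\,d^{1/n},\qquad
\|\gamma^{-1}\|\le(n-1)!\,\kappa^{n-1}d^{-1/n}. \tag{3.4}
$$

**Lemma 3.6.** *At least three quarters of the normalized chains are balanced.*

*Proof.* Choose $h$ uniformly, and let $\lambda$ be the last row of $h^{-1}$, reduced modulo $d$. Then $\lambda$ is a uniformly random unimodular row over $\mathbb Z/d$. The lattice

$$
M=(\rho L(h))_0=\{v\in\mathbb Z^n\mid\lambda v\equiv0\pmod d\}
$$

has index $d$ in $\mathbb Z^n$.

Let $v\in\mathbb Z^n$ be primitive and let $k\ge1$. Put $f=d/\gcd(k,d)$. Then $kv\in M$ if and only if $\lambda v\equiv0\pmod f$. To compute the probability of this event, we may take $v=e_1$. For $a\ge1$, the proportion of unimodular rows modulo $p^a$ with first entry zero is

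$$
p^{-a}\,\frac{1-p^{-(n-1)}}{1-p^{-n}}\le p^{-a}.
$$

By the Chinese remainder theorem,

$$
\Pr[kv\in M]\le\frac1f\le\frac kd.
$$

Define $\varepsilon>0$ by $\varepsilon^n=1/(4\cdot3^nb)$. For every $x>0$, there are at most $3^nx^n$ nonzero integer vectors $v$ with $\|v\|\le x$. Write each nonzero integer vector as a positive multiple of a primitive vector. It follows that the probability that $M$ contains a nonzero vector $w$ with $\|w\|\le\varepsilon d^{1/n}$ is at most

$$
\sum_{k=1}^{d}\frac kd\cdot\frac{3^n\varepsilon^nd}{k^n}
\le3^n\varepsilon^n\sum_{k=1}^{d}\frac1k
\le3^n\varepsilon^nb=\frac14.
$$

Suppose that $M$ contains no such vector. By [LLL82], it has a basis whose Euclidean lengths have product at most $2^{n(n-1)/4}d$. Each of these lengths exceeds $\varepsilon d^{1/n}$. So each is at most

$$
2^{n(n-1)/4}\,\varepsilon^{-(n-1)}d^{1/n}\le\kappa\,d^{1/n}.
$$

Let $\gamma$ have this basis as its columns. Then the first inequality in (3.4) holds. The second follows from Cramer's rule and $|\det\gamma|=d$. ∎

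### 3.3 The reduction

For an integer $K\ge1$, let $\Omega_K$ be the set of pairs $(L,A)$ such that

- $L$ is a normalized chain;
- $A\in M_n(\mathbb Z)^m$ preserves $L$;
- all entries of $A$ lie in $[-KN,KN)$.

For each $L$, there are $N^{mn(n+1)/2}$ choices for $A$ modulo $N$. Each residue class of an entry has $2K$ lifts to the given interval. Consequently $L$ is uniformly distributed when $(L,A)$ is, and

$$
|\Omega_{TK}|=T^{mn^2}|\Omega_K|. \tag{3.5}
$$

Let $\sigma$ be a selector on $\mathcal U$. Choose a nonzero polynomial $P$ as in Definition 2.2, and fix $K=2\max\{1,\deg P\}$. For $J\in\{K,TK\}$, put

$$
S_J=\{(L,A)\in\Omega_J\mid A\in\mathcal U\text{ and }(L,\sigma(A))\text{ is splitting}\}.
$$

**Proposition 3.7.** *We have*

$$
\max\left\{\frac{|S_K|}{|\Omega_K|},\ \frac{|S_{TK}|}{|\Omega_{TK}|}\right\}
\ge\frac1{4T^{(m+1)n^2}}.
$$

*Proof.* We may assume that $|S_K|<|\Omega_K|/4$.

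Choose $(L,A)\in\Omega_K$ uniformly. Conditioned on $L$ and on $A$ modulo $N$, the entries of $A$ are independent, and each is uniform in a set of size $2K$. By the Schwartz–Zippel lemma,

$$
\Pr[A\notin\mathcal U]\le\frac{\deg P}{2K}\le\frac14.
$$

Let $B\subseteq\Omega_K$ consist of the pairs for which $A\in\mathcal U$, the chain $L$ is balanced, and $(L,\sigma(A))$ is not splitting. By Lemma 3.6 and the two preceding bounds,

$$
|B|\ge|\Omega_K|/4.
$$

For each balanced chain $L$, fix a matrix $\gamma=\gamma_L$ as in Notation 3.5. Define, for $(L,A)\in B$,

$$
\Phi(L,A)=(\gamma^{-1}\rho L,\ \gamma^{-1}A\gamma).
$$

We first show that $\Phi(B)\subseteq S_{TK}$. The chain $\gamma^{-1}\rho L$ is normalized. By Lemma 3.4(2), it is preserved by $\gamma^{-1}A\gamma$. In particular this tuple is integral. By (3.4),

$$
\|\gamma^{-1}A_j\gamma\|\le n\cdot n!\,\kappa^n\,\|A_j\|<TKN,
$$

so $\Phi(L,A)\in\Omega_{TK}$. Moreover $\gamma^{-1}A\gamma\in\mathcal U$, and

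$$
\sigma(\gamma^{-1}A\gamma)=\gamma^{-1}\sigma(A).
$$

The pair $(\rho L,\sigma(A))$ is splitting by Lemma 3.4(3), and so is its image under $\gamma^{-1}$. Thus $\Phi(L,A)\in S_{TK}$.

Next we bound the fibres of $\Phi$. Suppose that $\Phi(L,A)=\Phi(L',A')$, and put $u=\gamma_{L'}\gamma_L^{-1}$. Then

$$
\rho L'=u\,\rho L,\qquad A'=uAu^{-1}.
$$

By Lemma 3.4(1), we have $L'=uL$. Both chains are normalized, so $u\in\mathrm{GL}_n(\mathbb Z)$. By (3.4), we also have $\|u\|\le n!\,\kappa^n$. Hence there are at most $T^{n^2}$ possibilities for $u$. Since $(L,A)$ and $u$ determine $(L',A')$, every fibre has at most $T^{n^2}$ elements.

Together with (3.5), this gives

$$
|S_{TK}|\ge\frac{|B|}{T^{n^2}}
\ge\frac{|\Omega_K|}{4T^{n^2}}
=\frac{|\Omega_{TK}|}{4T^{(m+1)n^2}}.
$$

∎

**Theorem 3.8.** *If a selector on a large union of orbits in $M_n(\mathbb Q)^m$ is computable in randomized polynomial time, then (F) holds.*

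*Proof.* Primes and perfect powers can be recognized in polynomial time [AKS04]. It therefore suffices to find a nontrivial divisor of an integer $N$ with at least two distinct prime divisors. One trial proceeds as follows.

1. Choose $J\in\{K,TK\}$ uniformly.
2. Choose $h\in\mathrm{GL}_n(\mathbb Z/N)$ uniformly.
3. Choose independent uniform upper triangular matrices $U_1,\dots,U_m$ over $\mathbb Z/N$. Lift the entries of the matrices $hU_jh^{-1}$, independently and uniformly, to $[-JN,JN)$. Call the resulting tuple $A$.
4. Run the algorithm for $\sigma$ on $A$, within its polynomial time bound. If it returns a line, compute the numbers $r_i$ by (3.2). Return one of them if it is a nontrivial divisor of $N$.

Step 2 is performed by rejection sampling. If $N$ has $\omega$ distinct prime divisors, then $\omega\le\log_2N$, and a uniform matrix modulo $N$ is invertible with probability

$$
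\prod_{p\mid N}\prod_{j=1}^n(1-p^{-j})\ge\frac{2^{1-n}}{\omega+1}.
$$

Thus a trial takes expected polynomial time.

Given $J$, the pair $(L(h),A)$ is uniform in $\Omega_J$. By Proposition 3.7, a trial succeeds with probability at least

$$
\frac12\cdot\frac23\cdot\frac1{4T^{(m+1)n^2}},
$$

which is inverse polynomial in $\log N$. Repeating the trial and recursing on the factors gives the prime factorization in expected polynomial time. Truncating this computation proves (F). ∎

## 4 Canonical forms of matrix tuples

### 4.1 Canonical forms from equivariant bases

We state the upper bound for an arbitrary quiver, since it is needed again in Section 5. Put

$$
D=\sum_i\alpha_i,\qquad \mathbb Q^D=\bigoplus_i\mathbb Q^{\alpha_i},
$$

and let $\pi_i\in M_D(\mathbb Q)$ be the projections onto the summands. We regard $G_\alpha$ as a subgroup of $\mathrm{GL}_D(\mathbb Q)$. Each arrow map $x_a$ of a representation $x$ is regarded as an element of $M_D(\mathbb Q)$.

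**Lemma 4.1.** *Fix $Q$ and $\alpha$, and let $\mathcal U\subseteq R_\alpha$ be a union of orbits. Suppose that an ordered basis $f_1(x),\dots,f_{D^2}(x)$ of $M_D(\mathbb Q)$ can be computed from $x\in\mathcal U$ in deterministic polynomial time, and that*

$$
f_j(g\cdot x)=gf_j(x)g^{-1}\qquad(g\in G_\alpha).
$$

*Then $\mathcal U$ has a complete invariant computable in deterministic polynomial time. If (F) holds, it also has a canonical form computable in randomized polynomial time.*

*Proof.* Let $I(x)$ list the structure constants of $M_D(\mathbb Q)$ in the given basis, together with the coordinates of all $\pi_i$ and all $x_a$. It is computable by linear algebra, and it is constant on orbits.

If $I(x)=I(y)$, then $f_j(x)\mapsto f_j(y)$ defines an algebra automorphism of $M_D(\mathbb Q)$. This automorphism fixes each $\pi_i$ and sends $x_a$ to $y_a$. By the Skolem–Noether theorem it is conjugation by an invertible matrix. That matrix commutes with the $\pi_i$, so it lies in $G_\alpha$. Hence $I$ is a complete invariant.

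Now assume (F), and apply Theorem 2.3 to the structure constants in $I(x)$. Using the remaining coordinates in $I(x)$, we obtain matrices $\pi_i'$ and $x_a'$ that depend only on $I(x)$. Again by the Skolem–Noether theorem, they are simultaneously conjugate to the $\pi_i$ and $x_a$.

Choose the reduced echelon basis of the image of each $\pi_i'$, and write the maps $x_a'$ in these bases. The result is a representation isomorphic to $x$ that depends only on $I(x)$. ∎

**Lemma 4.2.** *The hypothesis of Lemma 4.1 holds for the set of absolutely irreducible tuples in $M_n(\mathbb Q)^m$.*

*Proof.* Start a list with the identity matrix. Process its members in order. For a member $X$, consider $XA_1,\dots,XA_m$ in turn, and append each one that is linearly independent of the current list.

The final list spans a subspace that contains the identity and is stable under right multiplication by all $A_j$. It is therefore a basis of the algebra generated by $A$. Each member is a word of length less than $n^2$ in the $A_j$, so the computation takes polynomial time. Conjugation preserves linear dependence, and hence the same words are selected for similar tuples. ∎

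### 4.2 The equivalence with factoring

**Theorem 4.3.** *Fix $m,n\ge2$. The following are equivalent.*

1. *Statement (F) holds.*
2. *Absolutely irreducible tuples in $M_n(\mathbb Q)^m$ have a canonical form computable in randomized polynomial time.*
3. *The set $M_2(\mathbb Q)^m$ has a canonical form computable in randomized polynomial time.*

*Both sets have complete invariants computable in deterministic polynomial time.*

*Proof.* Lemmas 4.1 and 4.2 give $1\Rightarrow2$, and they give the complete invariant for absolutely irreducible tuples.

For $2\Rightarrow1$, let $c$ be a canonical form. Since $A$ is a brick and $c(A)\cong A$, the linear system

$$
A_jg=g\,c(A)_j\qquad(j\in[m])
$$

has a one-dimensional solution space, spanned by an invertible matrix $g$. Let $\sigma(A)$ be the line spanned by the first column of $g$. If $A$ is replaced by $uAu^{-1}$, then $c(A)$ is unchanged and $g$ is replaced by $ug$, up to a scalar. Thus $\sigma$ is a selector, and Theorem 3.8 applies.

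The implication $3\Rightarrow1$ follows by restricting to absolutely irreducible tuples and using $2\Rightarrow1$ with $n=2$.

It remains to treat tuples in $M_2(\mathbb Q)^m$ that generate a proper subalgebra $\mathfrak A$. We give a deterministic polynomial-time canonical form for them. This proves $1\Rightarrow3$ and supplies the remaining complete invariant. The dimension of $\mathfrak A$ is computed as in Lemma 4.2.

**Case 1.** $\dim\mathfrak A=1$. All matrices are scalar, and we return $A$.

**Case 2.** $\dim\mathfrak A=2$. Let $A_i$ be the first nonscalar matrix. There are unique $s_j,t_j\in\mathbb Q$ with $A_j=s_j+t_jA_i$. A nonscalar $2\times2$ matrix is similar to the companion matrix $C$ of its characteristic polynomial. We return $(s_j+t_jC)_j$, where $C$ is the companion matrix for $A_i$.

**Case 3.** $\dim\mathfrak A=3$. The orthogonal complement of $\mathfrak A$ for the trace form is a one-dimensional $\mathfrak A$-bimodule $\mathbb Qw$. The matrix $w$ is singular, since otherwise $\mathfrak Aw\subseteq\mathbb Qw$ would force $\dim\mathfrak A=1$. So the image of $w$ is an invariant line. By dimension, $\mathfrak A$ is the full stabilizer of this line, and it has no other invariant line.

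In a basis whose first vector spans this line, write

$$
A_j=\begin{pmatrix}s_j&y_j\\0&t_j\end{pmatrix}.
$$

The vectors $s,t\in\mathbb Q^m$ are invariants. The possible changes of such a basis replace $y$ by

$$
\mu y+\nu(s-t)\qquad(\mu\in\mathbb Q^\times,\ \nu\in\mathbb Q).
$$

Since $\dim\mathfrak A=3$, the vectors $y$ and $s-t$ are linearly independent. Let $i$ be the first index with $s_i\ne t_i$. Exactly one of the above vectors has $i$-th entry zero and first nonzero entry one. We return the corresponding tuple. ∎

**Corollary 4.4.** *Unless (F) holds, pairs of rational matrices have no canonical form under simultaneous similarity that is computable in randomized polynomial time. This remains true if the size is fixed to any value $n\ge2$.* ∎

## 5 Canonical forms of quiver representations

**Theorem 5.1.** *Let $\alpha$ be a Schur root of a finite quiver $Q$.*

1. *If $\alpha$ is indivisible, then general representations in $R_\alpha$ have a canonical form computable in deterministic polynomial time.*
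2. *If $\alpha$ is divisible, then general representations in $R_\alpha$ have a complete invariant computable in deterministic polynomial time. They have a canonical form computable in randomized polynomial time if and only if (F) holds.*

*Proof.* Let $\overline G$ be the quotient of the algebraic group $\prod_i\mathrm{GL}_{\alpha_i}$ by the scalars. Since $\alpha$ is a Schur root, $\overline G$ acts generically freely on the representation space. Hence Theorem 2.4 applies.

The locus on which finitely many equivariant rational maps are defined and linearly independent is open and stable under $\overline G$. On this locus the maps are given by finitely many fixed rational formulas, so they can be evaluated in polynomial time.

**Case 1.** $\alpha$ is indivisible. Choose integers $w_i$ with $\sum_iw_i\alpha_i=-1$, and put

$$
\chi(g)=\prod_i(\det g_i)^{w_i}.
$$

Scalars act trivially on $\mathbb Q^{\alpha_i}\otimes\chi$, so this is a $\overline G$-module. Apply Theorem 2.4 at each vertex, and use the resulting vectors as columns of a matrix. On a large union of orbits, we obtain a rational map $x\mapsto f(x)\in G_\alpha$ with

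$$
f(g\cdot x)=\chi(g)\,g\,f(x).
$$

Scalars act trivially on $R_\alpha$. Therefore $c(x)=f(x)^{-1}\cdot x$ is constant on orbits, and it is the required canonical form.

**Case 2.** $\alpha$ is divisible. Apply Theorem 2.4 to $M_D(\mathbb Q)$ with the conjugation action. This verifies the hypothesis of Lemma 4.1 on a large union of orbits. We obtain the complete invariant, and also the canonical form if (F) holds.

Conversely, let $c$ be a canonical form on a large union of orbits $\mathcal U$, computable in randomized polynomial time. After intersecting $\mathcal U$ with the set of bricks, we may assume that all its members are bricks. Write $\alpha=n\beta$ with $n\ge2$, and identify

$$
\mathbb Q^{\alpha_i}=\mathbb Q^{\beta_i}\otimes\mathbb Q^n.
$$

Dividing each arrow matrix into $n\times n$ blocks gives

$$
R_\alpha=M_n(\mathbb Q)^m,\qquad m=\sum_{a\colon i\to j}\beta_i\beta_j.
$$

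Here $m\ge1$, since a brick of dimension $n\beta$ exists. The subgroup of $G_\alpha$ consisting of the elements $(1\otimes u)_i$, with $u\in\mathrm{GL}_n(\mathbb Q)$, acts by simultaneous conjugation. So $\mathcal U$ is also a large union of similarity classes.

For $x\in\mathcal U$, compute an isomorphism $g\colon c(x)\to x$ by solving a linear system. It is unique up to a scalar. Fix a vertex $i$ with $\beta_i>0$, and write the first column of $g_i$ as

$$
\sum_{k=1}^{\beta_i}e_k\otimes v_k\qquad(v_k\in\mathbb Q^n).
$$

Let $\sigma(x)$ be the line spanned by the first nonzero $v_k$. Replacing $x$ by $(1\otimes u)\cdot x$ leaves $c(x)$ unchanged. It replaces all $v_k$ by $uv_k$, up to a common scalar. Hence $\sigma$ is a selector, and Theorem 3.8 gives (F). ∎

**Corollary 5.2.** *Let $Q$ be a connected quiver.*

1. *If $Q$ is Dynkin or Euclidean, then every Schur root satisfies Theorem 5.1(1).*
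2. *If $Q$ is wild, there is a fixed dimension vector $\alpha$ such that any canonical form on $R_\alpha$ computable in randomized polynomial time implies (F).*

*Proof.* The first assertion follows from Theorem 2.5. For the second, take a vector satisfying the hypotheses of that theorem. Its double satisfies them too, and is therefore a divisible Schur root. Apply Theorem 5.1(2). ∎

## 6 Examples

### 6.1 The case of a rotation at level 15

**Example 6.1.** Let $n=2$, $N=15$ and $d=3$. Consider the normalized chain with $L_1=\mathbb Z\oplus15\mathbb Z$. It is preserved by the absolutely irreducible pair

$$
A_1=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
A_2=\begin{pmatrix}0&1\\15&0\end{pmatrix}.
$$

The rotated chain has

$$
(\rho L)_0=\mathbb Z\oplus3\mathbb Z,\qquad
(\rho L)_1=3\mathbb Z\oplus15\mathbb Z.
$$

Suppose that a selector assigns the line $\ell=\mathbb Q(1,0)$ to this pair. Then $(r_0,r_1)=(1,15)$ for $L$, which gives no factor. For $\rho L$ we obtain $(r_0,r_1)=(3,5)$.

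Normalizing by $\gamma=\operatorname{diag}(1,3)$ changes the pair to

$$
\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
\begin{pmatrix}0&3\\5&0\end{pmatrix}.
$$

On this similar pair the selector must return $\gamma^{-1}\ell$, and formula (3.2) gives the factors of $15$. The algorithm never computes a rotation. Proposition 3.7 says that it samples such successful inputs often enough.

### 6.2 The case of three Kronecker arrows

**Example 6.2.** Representations of the quiver with three parallel arrows are triples of matrices under the left–right action. For $\alpha=(n,n)$ we have $q(\alpha)=-n^2$, and Theorem 2.5 shows that $\alpha$ is a Schur root. Hence, for each fixed $n\ge2$, canonical forms for general rational triples of $n\times n$ matrices are equivalent to factoring. The left–right action is the other action treated over finite fields in [QS24].

### 6.3 The case of five subspaces

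**Example 6.3.** For the five-subspace quiver, the vector $\beta=(2;1,1,1,1,1)$ satisfies the hypotheses of Theorem 2.5, with $q(\beta)=-1$. It is indivisible. A general representation consists of five lines in $\mathbb Q^2$, and a canonical form is obtained by moving the first three lines to $0$, $1$ and $\infty$.

The vector $2\beta$ is a divisible Schur root. Thus canonical forms for five general planes in $\mathbb Q^4$ are equivalent to factoring.
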